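# Large deviations of the empirical measure and flow for arbitrary Markov jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basile and Bertini proved a large deviation principle (LDP) for the empirical measure and flow of a jump process on a compact space. They assumed a continuous, strictly positive transition density and two conditions near the absorbing states. We prove a local LDP, with an explicit rate function, for every jump process with continuous total rate on a Polish space and every initial law. No irreducibility, density or Feller property is assumed. On compact spaces we obtain the full LDP, in a finer topology than theirs, under one upper bound on the kernel. This bound is necessary and sufficient for the uniform upper estimate with a good rate function. We determine exactly which strong Feller kernels satisfy the conclusion of Basile and Bertini, and we prove a conjecture of Daures on reducible chains in discrete time.

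## 1. Setting and previous results

Let $E$ be a Polish space and $c(x,dy)$ a Borel kernel with finite total rate $r(x)=c(x,E)$. Put $E_0=\{r=0\}$. Let $p(x,\cdot)=c(x,\cdot)/r(x)$ off $E_0$, and $p(x,\cdot)=\delta_x$ on $E_0$.

The jump process $X$ follows a Markov chain $Z_0,Z_1,\dots$ with kernel $p$, staying at $Z_n$ for an exponential time of rate $r(Z_n)$. Its law is $P_\beta$ for the initial law $\beta$, and $P_x=P_{\delta_x}$. Let $N_t$ be the number of jumps up to time $t$, including any jumps from a state to itself. Events and expectations concerning the path up to time $t$ are restricted to the event of no explosion by time $t$. A set is *reachable* from $x$ if $X$ visits it with positive $P_x$-probability.

The empirical measure and flow are
$$\mu_T=\frac1T\int_0^T\delta_{X_t}\,dt,\qquad Q_T=\frac1T\sum_{n=1}^{N_T}\delta_{(Z_{n-1},Z_n)}.$$
The pair $\Xi_T=(\mu_T,Q_T)$ lies in $\mathcal M=\mathcal M_1(E)\times\mathcal M_+(E^2)$. We write $\nu$ for the first marginal of a flow $Q$.

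Let $\Psi(a)=a\log a-a+1$. Set $H(\alpha|\gamma)=\int\Psi(d\alpha/d\gamma)\,d\gamma$ if $\alpha\ll\gamma$, and $H(\alpha|\gamma)=\infty$ otherwise. Define
$$I(\mu,Q)=\begin{cases}H(Q\,|\,\mu\otimes c)&\text{if the two marginals of $Q$ agree,}\\ \infty&\text{otherwise.}\end{cases}$$

### Topologies and terminology

The *weak topology* on $\mathcal M$ is the product of the topologies of weak convergence. "Measurable" means Borel for this topology. For compact $E$ it is the topology of [BB], since the weak* and bounded weak* topologies agree on positive measures.

A *test map* is a map $\Lambda(\mu,Q)=\mu(f)+Q(F)$, where $f:E\to\mathbb R^d$ is bounded and continuous and $F:E^2\to\mathbb R^d$ is bounded and Borel. We use the sup norm on $\mathbb R^d$. The *strong topology* is generated by the test maps. It is the weak topology in $\mu$ and the $\tau$-topology (setwise convergence) in $Q$.

The *full LDP* with rate function $J$ states that, for all measurable $\Gamma$,
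$$-\inf_{\Gamma^\circ}J\le\liminf_{T\to\infty}\tfrac1T\log P(\Xi_T\in\Gamma)\le\limsup_{T\to\infty}\tfrac1T\log P(\Xi_T\in\Gamma)\le-\inf_{\overline\Gamma}J.$$
The function $J$ is *good* if its level sets are compact. The *local LDP* holds at $z$ if
$$\inf_W\liminf_{T\to\infty}\tfrac1T\log P(\Xi_T\in W)=\inf_W\limsup_{T\to\infty}\tfrac1T\log P(\Xi_T\in W)=-J(z),$$
where $W$ ranges over measurable neighbourhoods of $z$. If it holds at every $z$, then $J$ is lower semicontinuous and the weak LDP holds, that is, the lower bound together with the upper bound for compact sets [DZ, Theorem 4.1.11].

### Previous results

Basile and Bertini [BB] assume that $E$ is compact and that:

- **(i)** $r$ is continuous;
- **(ii)** $p$ has a continuous, strictly positive density with respect to a probability $\lambda$ of full support;
- **(iii)** $\lambda(1/r)<\infty$;
- **(iv)** $\lambda(r<2\delta_n)/\lambda(\delta_n\le r<2\delta_n)$ is bounded along some sequence $\delta_n\to0$.

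They prove the full LDP with rate function $I$ in the weak topology, uniformly for starting points in compact subsets of $E\setminus E_0$. To my knowledge this is still the best result for the flow on a continuous state space with vanishing rates.

The joint LDP is also known for irreducible chains on countable spaces under compactness conditions [BFG], and for Markov renewal processes on finite or countable spaces [MZ, JJW]. For the empirical measure alone, see [DL] on reversible jump processes and [PD] on piecewise deterministic processes. The general lower bounds in [J, W, dA] assume some form of irreducibility.

Without irreducibility, the best results I know are in discrete time. Jiang and Wu [JW] and Daures [D1] proved the weak LDP on countable spaces, with the Donsker–Varadhan entropy restricted to "admissible" measures. Daures [D2] recently proved a weak LDP for the empirical measure on $\mathbb R^d$, for transition densities satisfying four additional assumptions. He conjectured that his rate function equals the Donsker–Varadhan entropy on his admissible set.

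## 2. New results

**Definition.** A *target* of $(\mu,Q)$ is either an open set $U\subset E$ with $\mu(U)>0$, or a Borel set $B\subset E$ with $Q(B\times E)>0$. The pair $(\mu,Q)$ is *$\beta$-admissible* if, for every finite family of targets,
$$P_\beta(X\text{ visits all of them})>0.$$
Set $I_\beta=I$ on $\beta$-admissible pairs, and $I_\beta=\infty$ elsewhere.

**Theorem 1.** *Let $r$ be continuous. For every initial law $\beta$, the local LDP holds everywhere in the strong topology, with rate function $I_\beta$.*

The same proof works for any Borel $r$, if $\mu$ also carries the $\tau$-topology and "open" is replaced by "Borel" in the definition of targets. That version has no hypotheses on the kernel.

For the next results we need one condition. Let
$$k(x,dy)=\frac{c(x,dy)}{1+r(x)}.$$
Call a compact set $K\subset E$ *regular* if, for every $\varepsilon>0$, there are an integer $m\ge1$, an open set $O\supset K$ and a finite measure $\lambda$ such that
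$$k^m(x,B)\le\lambda(B)+\varepsilon^m\qquad\text{for all }x\in O\text{ and all Borel }B\subset O.\tag{1}$$

**Condition (R).** Every compact subset of $E$ is regular.

This is a superexponential form of Doeblin's original condition, and it implies no irreducibility. By Lemma 9, it holds for locally bounded Borel densities. It also holds if $c$ is *strong Feller*, meaning that $x\mapsto c(x,B)$ is continuous for every Borel $B$.

**Theorem 2.** *Let $r$ be continuous and assume (R). For every $\beta$, the local LDP with rate function $I_\beta$ holds everywhere in the weak topology. If the laws of $\Xi_T$ are exponentially tight in the weak topology, then the full LDP holds in the strong topology and $I_\beta$ is good.*

**Theorem 3.** *Let $E$ be compact and $r$ bounded.*

*(a) If $r$ is continuous and (R) holds, then for every $\beta$ the full LDP holds in the strong topology with good rate function $I_\beta$. Moreover, $I$ is good and $\sup_xP_x(\Xi_T\in\cdot)$ satisfies the upper bound with $I$.*

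*(b) If $r$ is only Borel and (R) holds, the same statements hold with good rate functions obtained by contraction, as described in Section 6.*

*(c) Conversely, if $\sup_xP_x(Q_T\in\cdot)$ satisfies the upper bound in the $\tau$-topology with some good rate function, then (R) holds.*

The next corollary says when the rate function is $I$ itself.

**Corollary 4.** *Let $E$ be compact, $r$ continuous and $E_0\ne E$. Under either condition below, the full LDP with good rate function $I$ holds in the strong topology, uniformly for starting points in compact subsets of $E\setminus E_0$.*

*(a) The measures $c(x,\cdot)$ have uniformly integrable densities with respect to a finite measure $\lambda$ of full support, $\lambda(E_0)=0$, and every set of positive $\lambda$-measure is reachable from every $x\notin E_0$.*

*(b) The kernel $c$ is strong Feller and satisfies*

> *(Irr) every nonempty open set is reachable from every $x\notin E_0$, and the interior of $E_0$ has at most one point.*

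*Conversely, if the lower bound with $I$ holds in the weak topology from every $x\notin E_0$, then (Irr) holds.*

Thus a strong Feller kernel satisfies the conclusion of [BB] **if and only if** it satisfies (Irr). Under (i) and (ii), assumptions (iii) and (iv) can be replaced by the necessary and sufficient condition that the interior of $E_0$ has at most one point.

Weakening (ii) matters for the phonon model that motivated [BB]. Its kernel [JKO, Section 3] is proportional to $ss'(s+s'-2ss')\,dy$, where $s=\sin^2\pi x$ and $s'=\sin^2\pi y$. The ratio of the densities at $x=1/2$ and $x=1/4$ is $4\cos^2\pi y$. This is not bounded below, so (ii) fails. Both parts of Corollary 4 apply.

Finally, let $Z$ be a Markov chain with any kernel $p$ on $E$ and initial law $\beta$. Put $\nu_n=\frac1n\sum_{i<n}\delta_{Z_i}$. Let $\Pi(\nu)$ be the set of measures on $E^2$ with both marginals $\nu$. The Donsker–Varadhan entropy is
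$$I_{DV}(\nu)=\inf_{Q\in\Pi(\nu)}H(Q|\nu\otimes p).$$
Set $J_\beta(\nu)=I_{DV}(\nu)$ if, for every finite family of Borel sets of positive $\nu$-measure, $Z$ visits all of them with positive probability. Otherwise set $J_\beta(\nu)=\infty$.

**Corollary 5.** *The sequence $\nu_n$ always satisfies the lower bound with $J_\beta$ in the $\tau$-topology. In the weak topology, the local LDP with $J_\beta$ holds at every $\nu$ such that*
$$\sup\{\nu(K):K\text{ is regular for }c=p\}=1.$$
*In particular, the weak LDP holds under (R).*

In Section 7 we deduce the conjecture of [D2] from this.

**Methods.** Exponential tilting combined with the ergodic theorem goes back to Donsker and Varadhan [DV], and tilting is applied to flows in [BFG, BB]. Restricting the entropy to admissible measures is the idea of [JW, D1, D2]. For $\tau$-topology LDPs see [Bo]. Theorem 3(c) is in the spirit of the criteria for empirical measures in [W, dA]. The main new step is the gluing argument of Section 4, in which Poincaré recurrence replaces irreducibility.

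## 3. The local upper bound

In Sections 3–5, $r$ is continuous.

On $\{N_t=n\}$, the $P_x$-law of $Z_1,\dots,Z_n$ and the jump times $s_1<\dots<s_n\le t$ is
$$e^{-\int_0^tr(X_s)ds}\prod_{i=1}^nc(z_{i-1},dz_i)\,ds_i,\qquad z_0=x.\tag{2}$$
Let $\varphi\ge0$ be a Borel function on $E^2$ such that $\tilde c=\varphi c$ has finite total rate $\tilde r$. Let $\tilde P_x$ be the corresponding law. By (2), for events $\Gamma$ determined by the path up to time $t$,
$$\tilde P_x(\Gamma)=E_x[e^{\ell_t};\Gamma],\qquad \ell_t=tQ_t(\log\varphi)-t\mu_t(\tilde r-r).\tag{3}$$

We also use Young's inequality $\Psi(a)\ge sa-(e^s-1)$. Taking $s=-\log2$ and $s=1$ gives
$$\mu(r)\le2I(\mu,Q)+2Q(1),\qquad Q(1)\le I(\mu,Q)+2\mu(r).\tag{4}$$

**Proposition 6.** *If $L<I(z)$, then $z$ has a measurable strong neighbourhood $W$ on which $I>L$, such that $\sup_xP_x(\Xi_T\in W)\le e^{-LT}$ for large $T$. If $z$ is not $\beta$-admissible, it has a measurable strong neighbourhood $W$ with $P_\beta(\Xi_T\in W)=0$ for all $T$.*

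*Proof.* Write $z=(\mu,Q)$. If the marginals of $Q$ differ, then $z$ lies in
$$W=\{(\mu',Q'):Q'(B\times E)-Q'(E\times B)>\eta\}$$
for some Borel $B$ and $\eta>0$. We have $I=\infty$ on $W$, and $\Xi_T\notin W$ when $T>1/\eta$.

Suppose that the marginals agree. Then
$$I(z)\le H(\nu|r\mu)+H(Q|\nu\otimes p).$$
Indeed, if the right side is finite, let $a(x)$ and $b(x,y)$ be the two densities. Then $Q$ has density $ab$ with respect to $\mu\otimes c$. Since $\int b\,p(x,dy)=1$ for $\nu$-a.e. $x$, we have $\int\Psi(ab)\,p(x,dy)=\Psi(a)+a\int\Psi(b)\,p(x,dy)$ for $r\mu$-a.e. $x$.

For finite measures, $H(\alpha|\gamma)=\sup_g\{\alpha(g)-\gamma(e^g-1)\}$ over bounded Borel $g$. Apply this to the second entropy, and to the restrictions of the first to the open sets $\{r<j\}$, which increase to $E$. A bounded Borel function vanishing off $\{r<j\}$ is a bounded $(\mu+\nu)$-a.e. limit of continuous functions vanishing off that set. We thus find a bounded Borel $G$, and a bounded continuous $g$ vanishing off some $\{r<j\}$, such that
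$$\nu(g)-\mu(h)+Q(G)-(\nu\otimes p)(e^G-1)>L,\qquad h:=r(e^g-1).$$
The function $h$ is bounded and continuous. Put
$$F(x,y)=g(x)+G(x,y)-\log\int e^{G(x,y')}p(x,dy').$$
Then $\int(e^F-1)\,c(x,dy)=h(x)$. Since $\log u\le u-1$, we have $Q(F)-\mu(h)>L$.

Let $W=\{(\mu',Q'):Q'(F)-\mu'(h)>L\}$. Young's inequality gives $I>L$ on $W$. Formula (3) with $\varphi=e^F$ gives $P_x(\Xi_T\in W)\le e^{-LT}$.

Finally, suppose that a finite family of targets violates admissibility. For each open target $U$ with $\mu(U)>0$, choose a continuous $f_U$ with $0\le f_U\le1_U$ and $\mu(f_U)>0$. Let $W$ be defined by the conditions $\mu'(f_U)>0$, and $Q'(B\times E)>0$ for the other targets $B$. If $\Xi_T\in W$, the process has visited all these targets, an event of probability zero. ∎

## 4. The lower bound

Fix $z=(\mu,Q)$ with $I(z)<\infty$. Choose a finite Borel version of $\varphi=dQ/d(\mu\otimes c)$. Set $\varphi(x,\cdot)=0$ on the $\mu$-null set where $\int\varphi\,c(x,dy)=\infty$. For $\tilde c=\varphi c$ we have
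$$\mu\otimes\tilde c=Q,\qquad \tilde r\mu=\nu=\mu\tilde c.$$

**Lemma 7.** *Under $\tilde P_\mu$ the process does not explode and is stationary.*

*Proof.* Points with $\tilde r=0$ are absorbing. On $\{\tilde r>0\}$, the measures $\mu$ and $\nu$ are equivalent. If $\nu\neq0$, then $\nu/\nu(E)$ is invariant for the tilted jump chain. Under this initial law, the holding times form a stationary sequence of strictly positive variables. Their sum diverges almost surely by Poincaré recurrence. So there is no explosion under $\tilde P_\mu$.

For $\alpha>0$, let $\tilde k=\tilde c/(\alpha+\tilde r)$. The finite measure $\sigma=(\alpha+\tilde r)\mu$ satisfies $\sigma\tilde k=\nu=\sigma-\alpha\mu$. By telescoping, $\alpha\sum_{n\geq0}\mu\tilde k^n\le\sigma$. Therefore
$$\int_0^\infty\alpha e^{-\alpha t}\tilde P_\mu(X_t\in dy)\,dt=\frac{\alpha\sum_n\mu\tilde k^n(dy)}{\alpha+\tilde r(y)}\le\mu(dy).$$
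Both sides are probabilities, so they are equal. Uniqueness of Laplace transforms and right-continuity in $t$ give $\tilde P_\mu(X_t\in\cdot)=\mu$ for all $t$. ∎

By the compensation formula, $\tilde E_\mu Q_t(F)=Q(F)$ for $F\in L^1(Q)$. We have $r\in L^1(\mu)$ by (4), and $\log\varphi\in L^1(Q)$ because $a|\log a|\le\Psi(a)+a+1$. Hence
$$\tilde E_\mu\ell_t=tI(z).\tag{5}$$

### 4.1. Finitely many phases

Fix a test map $\Lambda$, given by $f$ and $F$, and fix $\varepsilon>0$. Both $A_t=t\Lambda(\Xi_t)$ and $\ell_t$ are additive functionals. Birkhoff's theorem gives, $\tilde P_\mu$-almost surely,
$$(A_t/t,\ \ell_t/t)\longrightarrow(Y,\Theta),\qquad \tilde E_\mu Y=\Lambda(z),\quad\tilde E_\mu\Theta=I(z).$$
The convergence extends from integer to real times because the total variations over $[n,n+1]$ are stationary and integrable, hence $o(n)$.

The mean of an integrable random vector lies in the closed convex hull of the support of its law. So there are points $(y_j,\theta_j)$, $1\le j\le q$, in the support of the law of $(Y,\Theta)$, and weights $a_j>0$ of sum one, with
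$$\Big|\sum_ja_jy_j-\Lambda(z)\Big|<\varepsilon,\qquad\sum_ja_j\theta_j<I(z)+\varepsilon.\tag{6}$$
Define sub-Markov kernels of the original process by
$$M_j^t(x,D)=P_x\big(|A_t-ty_j|<3\varepsilon t,\ X_t\in D\big).$$

The next lemma lets the process enter a set $D$, perform phase $j$, and finish in the same set $D$.

**Lemma 8.** *For every countable family $\mathcal D$ of Borel sets and every $j$, there is a target $B_j$ of $z$ with the following property. If $D\in\mathcal D$ and $B_j\cap D$ is reachable from $x$, then*
$$\liminf_{t\to\infty}\tfrac1t\log M_j^t(x,D)\ge-\theta_j-\varepsilon.\tag{7}$$

*Proof.* Define $\bar M_j^t$ like $M_j^t$, with $2\varepsilon$ in place of $3\varepsilon$. We first construct $B_j$ so that (7) holds for $\bar M_j^t$ whenever $x\in B_j\cap D$.

Let $\Omega_j$ be the set of nonexploding paths for which $Y$ and $\Theta$ exist and satisfy $|Y-y_j|<\varepsilon$ and $|\Theta-\theta_j|<\varepsilon$. Then $\tilde P_\mu(\Omega_j)>0$.

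*Case 1: $\tilde P_\mu(\Omega_j,\ \tilde r(X_0)=0)>0$.* On this event there are no jumps, and $(Y,\Theta)=(f(X_0),r(X_0))$. Thus the open set
$$B_j=\{|f-y_j|<\varepsilon,\ |r-\theta_j|<\varepsilon\}$$
has positive $\mu$-measure. For $x\in B_j\cap D$, staying at $x$ gives $\bar M_j^t(x,D)\ge e^{-r(x)t}$, as required.

*Case 2: $\tilde P_\mu(\Omega_j,\ \tilde r(X_0)>0)>0$.* For $D\in\mathcal D$ and $\rho\in\mathbb N$, let $D^\rho=D\cap\{r\le\rho\}$. The limiting frequency $\xi$ of visits of $(X_n)_{n\in\mathbb N}$ to $D^\rho$ is the conditional probability of $\{X_0\in D^\rho\}$ given the invariant $\sigma$-field. Hence
$$\tilde P_\mu(X_0\in D^\rho,\ \xi=0)=\tilde E_\mu[\xi;\ \xi=0]=0.$$
Remove countably many null sets from $\Omega_j$. We obtain an event $\Omega_j'$ on which every $D^\rho$ containing $X_0$ is visited with a positive limiting frequency. Put
$$B_j=\{x:\tilde r(x)>0,\ \tilde P_x(\Omega_j')>0\}.$$
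Then $\mu(B_j)>0$, so $\nu(B_j)=\int_{B_j}\tilde r\,d\mu>0$. Thus $B_j$ is a target.

Let $x\in B_j\cap D$ and choose $\rho\ge r(x)$. Let $n(t)$ be the last integer $n\le t$ with $X_n\in D^\rho$. On $\Omega_j'\cap\{X_0=x\}$, positivity of the limiting frequency gives $n(t)/t\to1$. Consequently $A_{n(t)}/t\to Y$ and $\ell_{n(t)}/t\to\Theta$.

Fix $\delta\in(0,1)$ with $\delta\|f\|_\infty<\varepsilon$, and put $b=\tilde P_x(\Omega_j')/2$. For all large $t$, the union of the events
$$\Gamma_{n,t}=\{X_n\in D^\rho,\ |A_n-ty_j|<\varepsilon t,\ \ell_n\le(\theta_j+\varepsilon)t\}$$
over integers $n\in[(1-\delta)t,t]$ has $\tilde P_x$-probability at least $b$. So one of them has $\tilde P_x$-probability at least $b/t$. For this deterministic $n$, formula (3) gives
$$P_x(\Gamma_{n,t})\ge(b/t)\,e^{-(\theta_j+\varepsilon)t}.$$
Given $\Gamma_{n,t}$, the original process makes no jump in $(n,t]$ with probability at least $e^{-\rho\delta t}$. In that case $X_t\in D$ and $|A_t-A_n|<\varepsilon t$. Therefore
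$$\bar M_j^t(x,D)\ge(b/t)\,e^{-(\theta_j+\varepsilon+\rho\delta)t}.$$
Letting $t\to\infty$ and then $\delta\to0$ settles Case 2.

Now suppose only that $B_j\cap D$ is reachable from $x$. Holding times are positive, so there are a rational $s\geq 0$ and $C<\infty$ such that the measure
$$\sigma(dy)=P_x(|A_s|\le C,\ X_s\in dy)$$
charges $B_j\cap D$. For large $t$, the Markov property gives
$$M_j^t(x,D)\ge\int_{B_j\cap D}\sigma(dy)\,\bar M_j^{t-s}(y,D).$$
Multiply by $e^{(\theta_j+\varepsilon+\delta)t}$, for any $\delta>0$. The integrand then tends to infinity pointwise, so the integral does too, by Fatou's lemma. This proves (7). ∎

### 4.2. Gluing the phases

Assume now that $z$ is $\beta$-admissible, and fix a sequence $T_n\to\infty$. For a word $w=j_1\dots j_s$ of distinct letters from $\{1,\dots,q\}$, put
$$u_w^n=M_{j_1}^{a_{j_1}T_n}\cdots M_{j_s}^{a_{j_s}T_n}1,\qquad\kappa_w=\sum_{j\in w}a_j(\theta_j+2\varepsilon),$$
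$$D_{w,i}=\{x:u_w^n(x)\ge e^{-\kappa_wT_n}\text{ for all }n\ge i\}.$$
For the empty word, $u_w^n=1$ and $D_{w,i}=E$.

The sets $D_{w,i}$ form a countable family $\mathcal D$ of Borel sets, defined without reference to any targets. Apply Lemma 8 to this family to obtain targets $B_1,\dots,B_q$.

Let $V_w$ be the set of $x$ from which, with positive probability, $Z$ visits $B_{j_1},\dots,B_{j_s}$ in this order, with ties allowed. We claim that
$$V_w\subset\bigcup_iD_{w,i}.\tag{8}$$
This is trivial for the empty word. Assume it for $w$, and let $x\in V_{jw}$. By the Markov property, $B_j\cap V_w$ is reachable from $x$. Hence $B_j\cap D_{w,i}$ is reachable from $x$ for some $i$. By Lemma 8, for large $n$,
$$u_{jw}^n(x)\ge M_j^{a_jT_n}(x,D_{w,i})\,e^{-\kappa_wT_n}\ge e^{-\kappa_{jw}T_n}.$$
This proves (8) by induction.

By admissibility, the process visits all of $B_1,\dots,B_q$ with positive $P_\beta$-probability. So $\beta(V_w)>0$ for some ordering $w$ of all $q$ letters. By (8), $\beta(D_{w,i})>0$ for some $i$. Additivity of $A$, the Markov property and (6) now give, for $n\ge i$,
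$$P_\beta\big(|\Lambda(\Xi_{T_n})-\Lambda(z)|<4\varepsilon\big)\ge\beta(u_w^n)\ge\beta(D_{w,i})\,e^{-(I(z)+3\varepsilon)T_n}.$$
The sequence $T_n$, the test map $\Lambda$ and $\varepsilon$ were arbitrary. This is the local lower bound at $z$. Together with Proposition 6, it proves **Theorem 1**. ∎

## 5. Condition (R) and the full LDP

**Lemma 9.** *Condition (R) holds in each of the following cases:*

1. *$c$ has a locally bounded density with respect to a locally finite measure;*
2. *the measures $c(x,\cdot)$ have uniformly integrable densities with respect to a finite measure;*
3. *some power $k^m$ is strong Feller, as happens when $c$ is strong Feller.*

*Proof.* In the first two cases (1) holds with $m=1$.

In the third, let $\lambda=\sum_i2^{-i}k^m(v_i,\cdot)$, with $(v_i)$ dense in $E$. By continuity, $k^m(x,\cdot)\ll\lambda$ for all $x$. If a compact $K$ is not regular, there are $\varepsilon>0$, points $x_j$ with $\operatorname{dist}(x_j,K)<1/j$, and Borel sets $B_j$ such that
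$$k^m(x_j,B_j)>2^j\lambda(B_j)+\varepsilon^m.$$
Then $\lambda(B_j)<2^{-j}$, so the sets $B_j'=\bigcup_{i\ge j}B_i$ decrease to a $\lambda$-null set. By Dini's theorem, $k^m(\cdot,B_j')\to0$ uniformly on the compact set $K\cup\{x_i:i\ge1\}$. This is a contradiction. ∎

**Lemma 10.** *Let $K$ be regular and $\theta>0$. There are an open set $O\supset K$, a finite measure $\gamma$ on $E^2$ and $C<\infty$ with the following property. For every Borel $B\subset E^2$ with $\gamma(B)\le1$, the functional*
$$\Phi(Q)=\theta Q(B)-2\theta Q(O^c\times E)-2Q(1)$$
*satisfies, for all $x$, $T$ and $(\mu,Q)$,*
$$E_xe^{T\Phi(Q_T)}\le Ce^T,\qquad \Phi(Q)\le1+I(\mu,Q).$$

*Proof.* Take $m,O,\lambda$ from (1) with $\varepsilon=e^{-2\theta}$, and let $\gamma=\varepsilon^{-m}\lambda\otimes k$. For $i>m$ put
$$\chi_i=1\{Z_{i-m-1}\in O,\ Z_{i-1}\in O,\ (Z_{i-1},Z_i)\in B\}.$$
Counting jumps gives
$$TQ_T(B)\le m+\sum_{m<i\le N_T}\chi_i+2TQ_T(O^c\times E).\tag{9}$$

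Let $\hat E_x$ refer to the chain with sub-Markov kernel $k$, sent to a cemetery with the missing mass, where we set $\chi_i=0$ from its death on. Let $S_n$ be the $n$-th jump time of $X$. We have $1_{\{N_T=n\}}\le e^{T-S_n}$, and a holding time $\tau$ of rate $r$ satisfies $Ee^{-\tau}=r/(1+r)$. Hence
$$E_x\big[e^{\theta\sum_{m<i\le n}\chi_i};\,N_T=n\big]\le e^T\hat E_xe^{\theta\sum_{m<i\le n}\chi_i}.\tag{10}$$

Integrating over level sets extends (1) to $[0,1]$-valued functions vanishing off $O$. For the killed chain, the conditional probability of $\chi_i=1$ given $Z_0,\dots,Z_{i-m-1}$ is therefore at most $(\lambda\otimes k)(B)+\varepsilon^m\le2\varepsilon^m$. Thus
$$\hat E_x\big[e^{(m+1)\theta\chi_i}\,\big|\,Z_0,\dots,Z_{i-m-1}\big]\le1+2\varepsilon^me^{(m+1)\theta}\le3.$$

Split the indices $m<i\le n$ into residue classes modulo $m+1$. Each class has at most $n/(m+1)$ elements. Apply Hölder's inequality across the classes and condition successively within each class. This bounds the last expectation in (10) by $3^{n/(m+1)}\le2^n$. With (9), we get
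$$E_xe^{T\Phi(Q_T)}\le e^{\theta m+T}\sum_{n\ge0}2^ne^{-2n}\le2e^{\theta m}e^T.$$

For the second claim we may assume $I(\mu,Q)<\infty$. Use the stationary law $\tilde P_\mu$ of Section 4. By (5), Jensen's inequality and (3),
$$T\big(\Phi(Q)-I(\mu,Q)\big)=\tilde E_\mu[T\Phi(Q_T)-\ell_T]\le\log E_\mu e^{T\Phi(Q_T)}\le T+\log C.$$
Divide by $T$ and let $T\to\infty$. ∎

Call a set $\mathcal K$ of flows *regular* if its total masses are bounded and, for every $\eta>0$, some regular $K\subset E$ satisfies $\sup_{Q\in\mathcal K}Q(K^c\times E)<\eta$. Under (R), every weakly compact set of flows is regular, by Prokhorov's theorem.

**Lemma 11.** *Let $\mathcal K$ be a regular set of flows, $\Lambda$ a test map, $z_0\in\mathcal M$ and $\delta,L>0$. There are a weakly open set $\mathcal O\supset\mathcal K$, a weakly continuous test map $\Lambda'$ and $C<\infty$ such that $|\Lambda(z_0)-\Lambda'(z_0)|\le\delta$, and the set*
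$$\mathcal N=\{z=(\mu,Q):Q\in\mathcal O,\ |\Lambda(z)-\Lambda'(z)|>\delta\}$$
*satisfies*
$$\sup_xP_x(\Xi_T\in\mathcal N)\le Ce^{-LT},\qquad I>L\text{ on }\mathcal N.$$

*Proof.* Let $\Lambda$ be given by $f,F$, and write $z_0=(\mu_0,Q_0)$. Put $\eta=\delta/(1+2\|F\|_\infty)$. Choose $b>\sup_{\mathcal K}Q(1)$ and a regular $K$ with $\sup_{\mathcal K}Q(K^c\times E)<\eta/4$. Apply Lemma 10 with $\theta=2(1+2b+L)/\eta$. The set
$$\mathcal O=\{Q:Q(1)<b,\ Q(O^c\times E)<\eta/4\}$$
contains $\mathcal K$. It is weakly open because $O^c$ is closed.

By the theorems of Lusin and Tietze, there is a continuous $F'$ with $\|F'\|_\infty\le\|F\|_\infty$ that equals $F$ outside a Borel set $B$ with $\gamma(B)\le1$ and $Q_0(B)\le\eta$. Let $\Lambda'$ be given by $f,F'$. Then $|\Lambda(z)-\Lambda'(z)|\le2\|F\|_\infty Q(B)$, which gives the claim about $z_0$.

On $\mathcal N$ we have $Q(B)>\eta$, and hence $\Phi(Q)>\theta\eta/2-2b=1+L$. The remaining claims follow from Lemma 10 and Markov's inequality. ∎

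### Proof of Theorems 2 and 3(a)

Let $(\mathbf P,J)$ denote either $(P_\beta,I_\beta)$ or, when $E$ is compact, $(\sup_xP_x,I)$. In both cases $J\ge I$. By Proposition 6 and Theorem 1, $J$ is strongly lower semicontinuous and the local upper bound holds in the strong topology.

**Step 1: the local upper bound in the weak topology.** Let $z=(\mu,Q)$ with $\{Q\}$ regular, and let $0<L<J(z)$. Choose $\Lambda$ and $\delta$ such that $W=\{|\Lambda-\Lambda(z)|<3\delta\}$ satisfies $\mathbf P(\Xi_T\in W)\le e^{-LT}$ for large $T$. Apply Lemma 11 with $\mathcal K=\{Q\}$ and $z_0=z$. The weak neighbourhood
$$\{z'=(\mu',Q'):Q'\in\mathcal O,\ |\Lambda'(z')-\Lambda'(z)|<\delta\}$$
of $z$ is contained in $W\cup\mathcal N$. Its probability is therefore at most $(1+C)e^{-LT}$ for large $T$.

The lower bound passes from the strong topology to the weak one. So the first part of Theorem 2 is proved.

From now on assume (R) and exponential tightness. If $E$ is compact and $\bar r=\sup r$, then (3) with $\varphi=e$ gives $E_xe^{N_T}\le e^{(e-1)\bar rT}$. So in that case exponential tightness holds uniformly in $x$. By Step 1 and exponential tightness, the upper bound holds for all weakly closed sets.

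**Step 2: level sets are strongly compact.** Suppose that $z_n\to z$ weakly and $J(z_n)\le L$. Apply Lemma 11 to the compact set formed by the flows of $z,z_1,z_2,\dots$, with $z_0=z$. No $z_n$ lies in $\mathcal N$, so
$$\limsup_n|\Lambda(z_n)-\Lambda(z)|\le2\delta.$$
Since $\Lambda$ and $\delta$ are arbitrary, $z_n\to z$ strongly, and so $J(z)\le L$. The weak topology is metrizable. Hence $\{J\le L\}$ is weakly closed and the two topologies agree on it.

This set is also weakly relatively compact. For $I_\beta$, this follows from exponential tightness and the lower bound. For $I$ on a compact space, it follows from (4).

**Step 3: the upper bound in the strong topology.** Let $\Gamma$ be measurable, with strong closure $\overline\Gamma$, and let $0<L<\inf_{\overline\Gamma}J$. The strongly compact set $\mathcal C=\{J\le L\}$ misses $\overline\Gamma$. Cover it by finitely many sets $\{|\Lambda_i-\Lambda_i(z_i)|<\eta_i\}$ such that the corresponding sets of radius $2\eta_i$ miss $\Gamma$. With $\Lambda=(\Lambda_i)_i$ and $3\delta=\min_i\eta_i$, we have
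$$|\Lambda(z')-\Lambda(z)|\ge3\delta\qquad\text{for }z\in\mathcal C,\ z'\in\Gamma.$$
Apply Lemma 11 to the flows of $\mathcal C$. The set
$$\mathcal U=\{z'=(\mu',Q'):Q'\in\mathcal O,\ |\Lambda'(z')-\Lambda'(z)|<\delta\text{ for some }z\in\mathcal C\}$$
is weakly open and contains $\mathcal C$. Since $\mathcal C\cap\mathcal N=\emptyset$, the triangle inequality gives $\Gamma\subset\mathcal U^c\cup\mathcal N$. The set $\mathcal U^c$ is weakly closed and $J>L$ on it. Therefore
$$\limsup_{T\to\infty}\tfrac1T\log\mathbf P(\Xi_T\in\Gamma)\le-L.\qquad∎$$

## 6. Discontinuous rates and necessity of (R)

Here $E$ is compact and $\bar r=\sup r<\infty$. Condition (R) then means that for every $\varepsilon>0$, (1) holds with $O=E$ for some $m$ and $\lambda$.

### Proof of Theorem 3(b)

Let $E'=E\times[0,\bar r]$ and $\iota(x)=(x,r(x))$. Fix $x_0\in E$ and define
$$c'((x,s),\cdot)=\begin{cases}\iota_*c(x,\cdot)&\text{if }s=r(x),\\ s\,\delta_{\iota(x_0)}&\text{otherwise.}\end{cases}$$
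The total rate of $c'$ at $(x,s)$ is $s$, which is continuous. If (1) holds for $c$, it holds for $c'$ with the same $m,\varepsilon$ and the measure $\iota_*\big(\lambda+k^{m-1}(x_0,\cdot)\big)$. So part (a) applies to $c'$.

The process with kernel $c'$ and initial law $\iota_*\beta$ is $\iota(X)$. The projection $E'\to E$ induces a measurable, strongly continuous map on pairs $(\mu,Q)$. The contraction principle gives (b), with rate functions obtained by minimizing those of $c'$ over the fibres of this map. ∎

### Proof of Theorem 3(c)

Let $J$ be the given good rate function. Fix $\varepsilon\in(0,1)$ and $L>\bar r+\log(2/\varepsilon)$.

A set of finite measures that is compact for setwise convergence is uniformly absolutely continuous with respect to some finite measure [Bg, Theorem 4.7.25]. Apply this to the second marginals of the flows in $\{J\le L\}$. We obtain a finite measure $\lambda_0$ and $\eta>0$ such that $Q(E\times B)<1$ whenever $J(Q)\le L$ and $\lambda_0(B)\le\eta$. Put $\lambda=\sum_{i\ge0}2^{-i}\lambda_0k^i$. Then $\lambda\ge\lambda_0$ and $\lambda k\le2\lambda$.

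Define
$$w_n(B)=\sup_x\int_{B^n}k(x,dz_1)\cdots k(z_{n-1},dz_n).$$
Use (2) at time $t=n$, together with $c\ge k$ and $n^n/n!\ge1$. This gives
$$\sup_xP_x\big(Q_n(E\times B)\ge1\big)\ge e^{-\bar rn}w_n(B).$$
The set $\{Q:Q(E\times B)\ge1\}$ is $\tau$-closed, so the assumed upper bound yields
$$\lambda(B)\le\eta\quad\Longrightarrow\quad\limsup_nw_n(B)^{1/n}\le e^{\bar r-L}<\varepsilon/2.\tag{11}$$

Suppose that (1), with this $\varepsilon$ and $O=E$, fails for every $m$ and every multiple of $\lambda$. For each $m$ there are then sets $B_0$ of arbitrarily small $\lambda$-measure such that $k^m(x,B_0)>\varepsilon^m$ for some $x$. Put $s=\varepsilon^m/(2m)$ and define
$$B_{i+1}=\{y:k(y,B_i)>s\},\qquad B^{(m)}=\bigcup_{0\le i<m}B_i.$$
Markov's inequality gives $\lambda(B_{i+1})\le2\lambda(B_i)/s$. So we may choose $B_0$ with $\lambda(B^{(m)})\le2^{-m}\eta$.

Consider a path $z_1,\dots,z_m$ from $x$ with $z_m\in B_0$. Either $z_{m-i}\in B_i$ for all $i<m$, or there is $i\le m-2$ with $z_{m-i}\in B_i$ and $z_{m-i-1}\notin B_{i+1}$. Since $k$ is sub-Markov, paths of the second kind have total weight at most $ms$. Hence
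$$w_m(B^{(m)})>\varepsilon^m-ms\ge(\varepsilon/2)^m.$$
The set $B=\bigcup_{m\ge1}B^{(m)}$ has $\lambda(B)\le\eta$ and $w_m(B)>(\varepsilon/2)^m$ for every $m$. This contradicts (11). ∎

## 7. Proofs of the corollaries

### Proof of Corollary 4

In both cases (R) holds by Lemma 9. Theorem 3(a) gives the goodness of $I$ and the uniform upper bound.

**Admissibility.** Let $I(\mu,Q)<\infty$. Then $\nu(E_0)=0$ and $\nu\ll\mu c$. We show that $(\mu,Q)$ is $\delta_x$-admissible for all $x\notin E_0$.

In case (a), every target $B$ has $\lambda(B\setminus E_0)>0$. So $B\setminus E_0$ is reachable from every point outside $E_0$. By the Markov property, any finite list of such sets can be visited in turn.

In case (b), suppose that $\nu(B)>0$. The set $\{y:c(y,B\setminus E_0)>0\}$ is open and nonempty, so $B\setminus E_0$ is again reachable from every point outside $E_0$. The same holds for an open target not contained in $E_0$. The only other possible target is the interior of $E_0$, when it is a single point. We visit this point last.

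Thus $I_{\delta_x}=I$ for all $x\notin E_0$.

**Uniformity.** Let $K\subset E\setminus E_0$ be compact. We may assume that $E\setminus E_0$ has at least two points. Then
$$\inf_{x\in K}c(x,E\setminus E_0)>0,\qquad\sup_xc(x,B_i)\to0\ \text{ whenever }B_i\downarrow\emptyset.\tag{12}$$
In case (a) this is immediate. In case (b), $c(x,E\setminus E_0)$ is continuous in $x$. It is positive off $E_0$ because the nonempty open set $E\setminus(E_0\cup\{x\})$ is reachable from $x$. The second assertion follows from Dini's theorem.

Fix $z$ with $I(z)<\infty$, a test map $\Lambda$, $\varepsilon>0$ and $T_n\to\infty$. By Theorem 1, the sets
$$D_i=\Big\{y\notin E_0:P_y\big(|\Lambda(\Xi_{T_n-1})-\Lambda(z)|<\varepsilon\big)\ge e^{-(I(z)+\varepsilon)T_n}\text{ for all }n\ge i\Big\}$$
increase to $E\setminus E_0$. By (12), $b=\inf_{x\in K}c(x,D_i)>0$ for some $i$. By (2), $P_x(N_1=1,\ X_1\in D_i)\ge be^{-\bar r}$ for $x\in K$. On this event, the first unit of time contributes a bounded amount to $T_n\Lambda(\Xi_{T_n})$. Hence, for large $n$,
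$$\inf_{x\in K}P_x\big(|\Lambda(\Xi_{T_n})-\Lambda(z)|<2\varepsilon\big)\ge be^{-\bar r}e^{-(I(z)+\varepsilon)T_n}.$$
This is the uniform lower bound.

**Necessity.** For every $\mu$ we have $I(\mu,0)=\mu(r)<\infty$. Given nonempty open sets $U_1,U_2$, apply the lower bound to the weakly open set $\{\mu(U_1)>0,\ \mu(U_2)>0\}$. It follows that from any $x\notin E_0$ the process visits both sets with positive probability. So every nonempty open set is reachable. Also, $E_0$ cannot contain two disjoint nonempty open sets, since its points are absorbing. This is (Irr). ∎

### Proof of Corollary 5

Take $c=p$. Then $r=1$, and the holding times $\tau_i$ are independent standard exponential variables, independent of $Z$. For $Q\in\Pi(\nu)$, the targets of $(\nu,Q)$ are exactly the Borel sets of positive $\nu$-measure. Thus
$$J_\beta(\nu)=\inf_{Q\in\Pi(\nu)}I_\beta(\nu,Q).$$
The measure $R_n=\frac1n\sum_{i=1}^n\delta_{(Z_{i-1},Z_i)}$ has first marginal $\nu_n$, and
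$$\|Q_n-R_n\|_{TV}=|Q_n(1)-1|.\tag{13}$$
So for $Q\in\Pi(\nu)$ and any $\tau$-neighbourhood $V$ of $\nu$, there is a strong neighbourhood $W$ of $(\nu,Q)$ with $\{\Xi_n\in W\}\subset\{\nu_n\in V\}$. Theorem 1 gives the lower bound.

Now let $\nu$ satisfy the regularity hypothesis, and let $0<L<J_\beta(\nu)$. The set $\{\nu\}\times\Pi(\nu)$ is weakly compact, and Step 1 of Section 5 applies at each of its points. It therefore has a weakly open neighbourhood $\mathcal U$ with
$$\limsup_n\tfrac1n\log P_\beta(\Xi_n\in\mathcal U)\le-L.$$
It suffices to find a weak neighbourhood $V$ of $\nu$ such that $P(\Xi_n\in\mathcal U\mid Z)\ge1/2$ whenever $n$ is large and $\nu_n\in V$.

If there is none, we can choose $n_j\to\infty$ and deterministic paths of $Z$ for which $\nu_{n_j}\to\nu$ and the conditional probability is below $1/2$. Both marginals of $R_{n_j}$ converge to $\nu$. Along a subsequence, $R_{n_j}$ therefore converges weakly to some $Q\in\Pi(\nu)$.

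For bounded $f$,
$$|\mu_n(f)-\nu_n(f)|\le\Big|\frac1n\sum_{i<n}(\tau_i-1)f(Z_i)\Big|+\|f\|_\infty\Big|\frac1n\sum_{i<n}(\tau_i-1)\Big|.$$
By Chebyshev's inequality, this tends to zero in conditional probability, uniformly in the path. Also $Q_n(1)\to1$ in probability, independently of $Z$. With (13), we get $\Xi_{n_j}\to(\nu,Q)\in\mathcal U$ in conditional probability, a contradiction. ∎

### The conjecture of Daures

In [D2], $E=\mathbb R^d$ and $p(x,dy)=\rho(x,y)\,dy$. We use the following features of that setting [D2, Section 1].

- The communicating classes $C_j$ are open, and $C=\bigcup_jC_j$ has Lebesgue-null boundary.
- Any subset of a class with positive Lebesgue measure is reachable from every point of that class. A class is reachable either from all points of another class or from none.
- A measure $\nu$ belongs to his admissible set $\mathcal A$ if it is absolutely continuous, is supported in $\overline C$, and the classes it charges are reachable from $\beta$ and totally ordered by reachability.
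- Let $K'$ be a compact subset of finitely many such classes. His pseudo-uniformity assumption bounds $\rho(x,y)$ by a fixed integrable function of $y\in K'\cap C_j$, for all $x\in K'$ from which $C_j$ is reachable.

His rate function is the local rate in the weak topology. The conjecture is that it equals $I_{DV}$ on $\mathcal A$.

Let $\nu\in\mathcal A$. Then $\nu(C)=1$. Each set of positive $\nu$-measure meets some charged class in a set of positive Lebesgue measure. Finitely many such sets can be visited in the order of their classes. Hence $J_\beta(\nu)=I_{DV}(\nu)$.

Any compact subset $K$ of the union of the charged classes lies in the interior of a compact $K'$ as above. So (1) holds with $m=1$ and $O=\operatorname{int}K'$, and $K$ is regular. These compact sets exhaust $\nu$. By Corollary 5, the local rate at $\nu$ is $I_{DV}(\nu)$, which proves the conjecture. ∎

## 8. Two examples

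**Both kinds of target are needed.** Let $E=[0,1]\cup\{2\}$ and $\beta=\delta_1$. Set
$$c(x,\cdot)=\delta_0+x\,(\mathrm{Leb}_{[0,1]}+\delta_2)\quad(0\le x\le1),\qquad c(2,\cdot)=0.$$
This kernel is strong Feller, so Theorem 3(a) applies. The function $I_\beta$ vanishes at $(\delta_0,\delta_{(0,0)})$ and at $(\delta_2,0)$. It is infinite at their midpoint, since no path visits both $0$ and $2$. So it is not convex.

For $\mu=\frac12(\delta_0+\delta_2)$, the pair $(\mu,0)$ is nevertheless admissible: the process can visit any neighbourhood of $0$ and then go to $2$. Its cost is $\mu(r)=1/2$. Every other flow with $I(\mu,Q)<\infty$ is a positive multiple of $\delta_{(0,0)}$ and gives an inadmissible pair. The rate function of $\mu_T$ therefore equals $1/2$ at $\mu$, while the Donsker–Varadhan value $\inf_QI(\mu,Q)$ is $0$. So admissibility has to be imposed on the pair, before contracting to the empirical measure.

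**Condition (R) cannot be dropped from Theorem 2, even for Feller kernels on compact spaces.** Let $E=\{0,1\}^{\mathbb N}$ and $c(x,\cdot)=\delta_{\sigma x}$, where $\sigma$ is the shift. Start at a point whose frequency of ones tends to $0$ along $n_j$ and to $1$ along $n_j'$. Let $F(x,y)$ be the first digit of $x$.

Along $T=n_j$, the weakly compact set $\{|Q(1)-1|\le1/5,\ Q(F)\le1/5\}$ has probability tending to one. Along $T=n_j'$, its open neighbourhood $\{|Q(1)-1|<1/4,\ Q(F)<1/4\}$ eventually has probability zero. Hence no weak LDP holds in the weak topology, whatever the rate function.

## References

[BB] G. Basile, L. Bertini, *Donsker–Varadhan asymptotics for degenerate jump Markov processes*, arXiv:1310.5829.

[BFG] L. Bertini, A. Faggionato, D. Gabrielli, *Large deviations of the empirical flow for continuous time Markov chains*, arXiv:1210.2004.

[Bg] V. I. Bogachev, *Measure Theory*, Vol. I, Springer, 2007.

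[Bo] E. Bolthausen, *Markov process large deviations in τ-topology*, Stochastic Process. Appl. 25 (1987), 95–108.

[D1] L. Daures, *Large deviations for possibly reducible Markov chains on discrete state spaces*, arXiv:2507.11166.

[D2] L. Daures, *Large deviations for non-irreducible Markov chains on Euclidean spaces*, arXiv:2604.21663.

[dA] A. de Acosta, *Large Deviations for Markov Chains*, Cambridge University Press, 2022.

[DL] P. Dupuis, Y. Liu, *On the large deviation rate function for the empirical measures of reversible jump Markov processes*, arXiv:1302.6647.

[DV] M. D. Donsker, S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time*, III and IV, Comm. Pure Appl. Math. 29 (1976) and 36 (1983).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[J] N. C. Jain, *Large deviation lower bounds for additive functionals of Markov processes*, Ann. Probab. 18 (1990).

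[JJW] C. Jia, D.-Q. Jiang, B. Wu, *Large deviations for the empirical measure and empirical flow of Markov renewal processes with a countable state space*, arXiv:2210.14454.

[JKO] M. Jara, T. Komorowski, S. Olla, *Limit theorems for additive functionals of a Markov chain*, Ann. Appl. Probab. 19 (2009), 2270–2300.

[JW] Y. Jiang, L. Wu, *Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures*, Acta Math. Sin. (Engl. Ser.) 21 (2005).

[MZ] M. Mariani, L. Zambotti, *Large deviations for the empirical measure of heavy tailed Markov renewal processes*, arXiv:1203.5930.

[PD] *On empirical-measure large deviations for piecewise deterministic Markov processes*, arXiv:2612.11541.

[W] L. Wu, *Uniformly integrable operators and large deviations for Markov processes*, J. Funct. Anal. 172 (2000).
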